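\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\gse}{\mathrm{GSE}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bpi}{{\bm{\pi}}}
\renewcommand{\Pr}{\mathrm{Pr}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title{A Short Proof of the Replica Symmetric Formula\\ in General Diluted Spin Glasses}
\author{Claude}
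\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Biswas, Chen and Sen proved the replica symmetric formula for the free energy of a general diluted spin glass on a random $p$-uniform hypergraph in two regimes: at high temperature, and at any temperature when the sparsity parameter satisfies $\alpha p(p-1)\le 1$. We give a short elementary proof that treats both regimes at once. It rests on one contraction inequality for the joint log-density of finitely many spins. This inequality yields the uniqueness of the distributional fixed point, the asymptotic independence of the spins, and their limiting law. The proof works in a larger range of parameters and needs no Lipschitz assumption. A short variant gives the formula for the ground state energy.
\end{abstract}

\tableofcontents

\section{Introduction}

In a diluted spin glass, the interactions are placed on a sparse random hypergraph, so that a typical spin takes part in only a few of them. The Viana--Bray model and random $K$-SAT are the standard examples. When the interactions are weak or rare, the cavity method of M\'ezard and Parisi \cite{MP} makes two predictions. Any fixed number of spins should become independent under the Gibbs measure, and their marginals should behave like independent samples from the solution of a recursive distributional equation. The replica symmetric formula for the free energy follows from these two statements.

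Talagrand \cite{T01}, \cite[Chapter 6]{book} confirmed the predictions for Ising spins at high temperature, proving first the independence and then the distributional equation. Panchenko \cite{Pan14} treated $K$-SAT through his theory of spin distributions \cite{Pan13}. Another line of work, for finite spin spaces, combines Gibbs uniqueness on a limiting random tree with local convergence of the graph; see \cite{MS,DMS,CCG}. More recently, the hierarchical M\'ezard--Parisi formula has been proved at all temperatures for certain classes of Ising and Potts interactions \cite{OAI,Pan26a,Pan26b}.

For general interactions and compact spin spaces, the replica symmetric formula is due to Biswas, Chen and Sen \cite{BCS}. They perturb the Hamiltonian, represent the limiting spin array by the Aldous--Hoover theorem, and apply Panchenko's invariance principle. They prove that the fixed point is unique, that the array is in a pure state, and that its marginals follow the fixed point. Each of these three statements has one proof at high temperature and another in the subcritical regime. This settles the case of finitely many spin values. The general case follows by discretization, using tightness and continuity of the fixed point.

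The purpose of this paper is to replace these steps by one inequality, Lemma \ref{lem:contraction}. We describe the joint law of $n$ spins by its log-density, and we measure a difference of log-densities by the sum of its oscillations in the separate coordinates. In this distance, a cavity step contracts the gap between an \emph{arbitrary} law and a \emph{product} law. Comparing two product laws gives the unique fixed point. Comparing the Gibbs marginal with the product of fixed points gives both predictions together. The argument takes place in the finite system and removes a single layer of interactions. It uses no replicas, perturbation or discretization, and no limiting tree or boundary conditions.

\subsection{Main results}

Let $\Sigma$ be a compact metric space with a Borel probability measure $\nu$. The symbols $d\sigma$ and $d\tau$ denote integration against the appropriate power of $\nu$. Write $[N]=\{1,\dots,N\}$ and $\osc f=\max f-\min f$, and let $\pi(a)$ denote a Poisson variable of mean $a$. Fix $p\ge2$, $\alpha>0$ and $\psi\in\X:=C(\Sigma)$. Let $\theta$ be a random element of $C(\Sigma^p)$ with $\E\|\theta\|_\infty^2<\infty$, whose law is invariant under permutations of the $p$ arguments.\footnote{In \cite{BCS} the sites of an interaction form an unordered set and $\theta$ is taken to be permutation invariant; see the beginning of Section 1.2 there. We ask this only of the law. No model is lost, since permuting the arguments of each $\theta_k$ at random does not change the law of \eqref{eq:H}.} For $N\geq p$, the Hamiltonian is
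\begin{equation}\label{eq:H}
H_N(\sigma)=\sum_{k\le\pi(\alpha N)}\theta_k(\sigma_{I_k})+\sum_{i\le N}\psi(\sigma_i),\qquad\sigma\in\Sigma^N,
\end{equation}
where the $\theta_k$ are copies of $\theta$ and the $I_k$ are uniform $p$-tuples of distinct elements of $[N]$. Here and below, all Poisson variables, indices and copies that we sample are independent. For $\beta\in(0,\infty)$, put
\[
Z_N(\beta)=\int e^{\beta H_N(\sigma)}d\sigma,\qquad F_N(\beta)=\frac1N\log Z_N(\beta),\qquad \gse_N=\frac1N\max_\sigma H_N(\sigma).
\]

Let $\Pr_1(\X)$ be the set of Borel probability measures $\lambda$ on $\X$ with $\int\|f\|_\infty\lambda(df)<\infty$. Given samples $X_1,X_2,\dots$ from $\lambda$ and a function $f$ on $\Sigma^m$, write
\[
\la f\ra_X=\int f(\tau)\prod_{j\le m}e^{\beta X_j(\tau_j)}\,d\tau .
\]
The energy of a spin $t$ that takes part in $\pi(\alpha p)$ interactions is
\[
\cI(\tau,t)=\psi(t)+\sum_{k\le \pi(\alpha p)}\theta_k(\tau^k,t),
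\]
where $\tau$ is the concatenation of the blocks $\tau^k\in\Sigma^{p-1}$. Define $\T_{\nu,\beta}(\lambda)$ to be the law of the random function
\begin{equation}\label{eq:T}
t\mapsto\frac1\beta\log\frac{\la e^{\beta\cI(\tau,t)}\ra_X}{\int\la e^{\beta\cI(\tau,s)}\ra_X\,\nu(ds)},
\end{equation}
and set
\[
\cP_{\nu,\beta}(\lambda)=\E\log\Bigl\la\int e^{\beta\cI(\tau,t)}\nu(dt)\Bigr\ra_X-\alpha(p-1)\,\E\log\la e^{\beta\theta}\ra_X .
\]

\begin{theorem}[Free energy]\label{thm:FE}
Suppose that
\begin{equation}\label{eq:kappa}
\kappa:=\alpha p(p-1)\,q<1,\qquad\text{where } q:=\E\bigl(1-e^{-\beta\osc\theta}\bigr).
\end{equation}
\begin{enumerate}
\item $\T_{\nu,\beta}$ has exactly one fixed point $\lambda_{\nu,\beta}$ in $\Pr_1(\X)$.
\item $F_N(\beta)\to\cP_{\nu,\beta}(\lambda_{\nu,\beta})$ in $L^1$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{BCS}, which has the same conclusions for $\Sigma\subset\R$ and Lipschitz $\theta,\psi$ under the condition
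\[
\min\Bigl(1,\,6\beta e^{4\beta\|\psi\|_\infty}\E\|\theta\|_\infty e^{4\beta\|\theta\|_\infty}\Bigr)\,\alpha p(p-1)\le1 .
\]
Indeed, if the minimum equals $1$, then $\kappa\le q<1$. Otherwise, the bound $q\le2\beta\E\|\theta\|_\infty$ gives $\kappa\le1/3$. Condition \eqref{eq:kappa} does not involve $\psi$, and at every temperature it allows some supercritical hypergraphs. For example, for constraint satisfaction problems, where $\theta$ takes values in $\{-1,0\}$, it holds whenever $\alpha p(p-1)(1-e^{-\beta})<1$. The proof also shows that $\T_{\nu,\beta}$ is a strict contraction throughout the subcritical regime, a point left open in the discussion of \cite[Theorem 1.1]{BCS}.

At zero temperature, integrals become maxima. Let
\[
U(t)=\max_\tau\Bigl(\cI(\tau,t)+\sum_{j\le(p-1)\pi(\alpha p)}X_j(\tau_j)\Bigr),
\]
let $\T_\infty(\lambda)$ be the law of $U-\max U$, and set
\[
\cP_\infty(\lambda)=\E\max U-\alpha(p-1)\,\E\max_{\tau\in\Sigma^p}\Bigl(\theta(\tau)+\sum_{j\le p}X_j(\tau_j)\Bigr).
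\]
Our method recovers \cite[Theorem 1.2]{BCS} as well, without a limit in $\beta$.

\begin{theorem}[Ground state energy]\label{thm:GSE}
Suppose that $\alpha p(p-1)\le1$.
\begin{enumerate}
\item $\T_\infty$ has exactly one fixed point $\lambda_\infty$ in $\Pr_1(\X)$.
\item $\gse_N\to\cP_\infty(\lambda_\infty)$ in $L^1$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

Several of the ideas below are borrowed. For a single spin, our distance is Hilbert's projective metric. Its contraction by positive kernels goes back to Birkhoff \cite{Bir} and is well known in the study of belief propagation \cite{IFW,MK}; we derive the version we need from Doeblin's minorization argument. The sum of coordinate oscillations comes from Dobrushin's uniqueness theory, see \cite[Chapter 8]{Geo}. A recursion for an $n$-spin error that is at most linear in $n$ appears in \cite[Section 4.3]{BCS}, see also \cite{Pan14}, where it is applied after the pure state property has been proved. A one-step cavity contraction for pinned marginals of $K$-SAT is used in \cite[Section 6.4]{WYYZ}. We pass from marginals to the free energy by the Aizenman--Sims--Starr scheme \cite{ASS}, as do \cite{Pan13,BCS}. Our contribution is to run the contraction on joint log-densities, which makes a separate proof of independence unnecessary.

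Beyond basic measure theory and probability, we use only Banach's fixed point theorem, the completeness of the Wasserstein space, and the Efron--Stein inequality. No result of \cite{BCS} is used.

\subsection{Structure of the paper}
Section \ref{sec:operator} contains the contraction inequality and the first part of Theorem \ref{thm:FE}. In Section \ref{sec:RS} we find the limit of the joint Gibbs marginals, and in Section \ref{sec:FE} we deduce the second part. Theorem \ref{thm:GSE} is proved in Section \ref{sec:GSE}.

\section{The distributional operator}\label{sec:operator}

In Sections \ref{sec:operator}--\ref{sec:FE} we assume \eqref{eq:kappa}. Replacing $\theta,\psi,X_j$ by $\beta\theta,\beta\psi,\beta X_j$, we take $\beta=1$ and drop $\nu$ and $\beta$ from the notation.

\subsection{The cavity map}

Let $\X_n=\{f\in C(\Sigma^n):\log\int e^{f}d\sigma=0\}$ be the set of log-densities of $n$ spins, with $\X_0=\{0\}$. Call $g\in\X_n$ \emph{additive} if
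\[
g(\sigma)=(g_1\oplus\dots\oplus g_n)(\sigma):=g_1(\sigma_1)+\dots+g_n(\sigma_n)\qquad\text{for some } g_1,\dots,g_n\in\X_1 .
\]
For $f\in C(\Sigma^n)$, let $\delta_j(f)$ be the largest change in $f$ caused by changing only the $j$th coordinate, and put
\[
\|f\|_*=\sum_{j\le n}\delta_j(f).
\]
Changing one coordinate at a time shows that $\osc f\le\|f\|_*$. If $f,g\in\X_n$, then $\min(f-g)\le0\le\max(f-g)$, and so
\begin{equation}\label{eq:norms}
\|f-g\|_\infty\le\|f-g\|_*\le2n\|f-g\|_\infty .
\end{equation}
Integrating out some variables against a fixed probability measure $\mu$ does not increase the oscillation in any remaining coordinate $j$:
\begin{equation}\label{eq:out}
\delta_j\Bigl(\log\int e^{h(\,\cdot\,,y)}\mu(dy)\Bigr)\le\delta_j(h).
\end{equation}

We now extend \eqref{eq:T} to $n$ spins whose neighbors may be dependent. Given degrees $\br=(r_1,\dots,r_n)\in\{0,1,\dots\}^n$, let $m=m(\br)=(p-1)\sum_ir_i$. Split $\tau\in\Sigma^m$ into blocks $\tau^e\in\Sigma^{p-1}$, indexed by the pairs $e=(i,k)$ with $i\le n$ and $k\le r_i$, and let the $\theta_e$ be copies of $\theta$. The random \emph{cavity map} $T_\br:\X_m\to\X_n$ is
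\begin{equation}\label{eq:cavmap}
T_\br f(\sigma)=\sum_{i\le n}\psi(\sigma_i)+\log\int\exp\Bigl(f(\tau)+\sum_{e=(i,k)}\theta_e(\tau^e,\sigma_i)\Bigr)d\tau-\text{const},
\end{equation}
with the constant chosen so that $T_\br f\in\X_n$. It is jointly continuous in $f$ and the $\theta_e$.

If $f$ is additive, the integral factorizes over $i$, so $T_\br f$ is additive too. In particular, let $\bpi$ be a vector of $n$ copies of $\pi(\alpha p)$ and let $M=m(\bpi)$, so that $\E M=\alpha p(p-1)n$. If $X_1,X_2,\dots$ are samples from a law $\lambda$ on $\X_1$, then comparison with \eqref{eq:T} gives
\begin{equation}\label{eq:product}
T_\bpi(X_1\oplus\dots\oplus X_M)=Y_1\oplus\dots\oplus Y_n,\qquad Y_1,\dots,Y_n\text{ i.i.d.\ with law }\T(\lambda).
\end{equation}

\begin{lemma}[Contraction]\label{lem:contraction}
If $f,g\in\X_{m(\br)}$ and $g$ is additive, then
\[
\E\|T_\br f-T_\br g\|_*\le q\,\|f-g\|_* .
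\]
\end{lemma}

\begin{proof}
Write $h=f-g$ and $g(\tau)=\sum_eg_e(\tau^e)$. For $t\in\Sigma$, let $\mu_{e,t}$ be the probability measure on $\Sigma^{p-1}$ with density proportional to $\exp(g_e+\theta_e(\,\cdot\,,t))$. Give each block its own spin $t_e$, and define
\[
R(\bt)=\log\int \exp(h(\tau))\prod_e\mu_{e,t_e}(d\tau^e),\qquad\bt=(t_e)_e .
\]
Up to an additive constant, $(T_\br f-T_\br g)(\sigma)$ is the value of $R$ at $t_{(i,k)}=\sigma_i$. A change of $\sigma_i$ can be made in one $t_{(i,k)}$ at a time, so
\begin{equation}\label{eq:split}
\|T_\br f-T_\br g\|_*\le\sum_e\delta_e(R).
\end{equation}

Fix $e$ and all $t_{e'}$ with $e'\ne e$, and regard $R$ as a function of $t=t_e$. Integrating out the other blocks gives $R(t)=\log\int\exp(u)\,d\mu_{e,t}$ for a function $u$ on $\Sigma^{p-1}$ that does not depend on $t$. By \eqref{eq:out}, $\osc u\le\sum_{j\in e}\delta_j(h)$, where $j$ runs over the coordinates of the block $e$. Differentiating $z\mapsto\log\int\exp(zu)\,d\mu_{e,t}$ on $[0,1]$, we get
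\[
R(t)=\int_0^1\Bigl(\int u\,d\rho_{z,t}\Bigr)dz,
\]
where $\rho_{z,t}$ is the probability measure with density proportional to $\exp(zu+g_e+\theta_e(\,\cdot\,,t))$.

Let $\rho_z$ be the probability measure defined in the same way without the term $\theta_e$, and let $q_e=1-\exp(-\osc\theta_e)$. The density of $\rho_{z,t}$ with respect to $\rho_z$ is at least $1-q_e$. Hence
\[
\rho_{z,t}=(1-q_e)\rho_z+q_e\,\tilde\rho_{z,t}
\]
for some probability measure $\tilde\rho_{z,t}$. The first term does not depend on $t$, so $\int u\,d\rho_{z,t}$ varies by at most $q_e\osc u$ as $t$ varies. Therefore $\delta_e(R)\le q_e\sum_{j\in e}\delta_j(h)$. Insert this in \eqref{eq:split} and use $\E q_e=q$.
\end{proof}

\subsection{Existence and uniqueness of the fixed point}

\begin{proof}[Proof of Theorem \ref{thm:FE}, part 1]
The function \eqref{eq:T} lies in $\X_1$. By \eqref{eq:norms} with $g=0$ and \eqref{eq:out}, its uniform norm is at most
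\begin{equation}\label{eq:apriori}
\osc\psi+\sum_{k\le\pi(\alpha p)}\osc\theta_k .
\end{equation}
So $\T$ maps $\Pr_1(\X)$ into the subset $\Pr_1(\X_1)$ of laws carried by $\X_1$, and every fixed point lies there.

By \eqref{eq:norms}, $\X_1$ is complete and separable for the distance $\|f-g\|_*$. On such a space, the laws with finite first moment are complete for the Wasserstein distance $W(\lambda,\lambda')=\inf\E\|X-X'\|_*$, where the infimum is over couplings \cite[Theorem 6.18]{Vil}. Let $(X_j,X_j')$ be samples from any coupling of $\lambda,\lambda'\in\Pr_1(\X_1)$. Then \eqref{eq:product} and Lemma \ref{lem:contraction}, both with $n=1$, give
\[
W(\T(\lambda),\T(\lambda'))\le q\,\E\sum_{j\le M}\|X_j-X_j'\|_*=\kappa\,\E\|X_1-X_1'\|_* .
\]
Thus $W(\T(\lambda),\T(\lambda'))\le\kappa W(\lambda,\lambda')$, and Banach's fixed point theorem applies.
\end{proof}

\section{Replica symmetric behavior}\label{sec:RS}

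From now on, $X_1,X_2,\dots$ are sampled from the fixed point $\lambda$, and $S_n=X_1\oplus\dots\oplus X_n$. Removing a few spins changes the sparsity parameter slightly. We therefore allow $\alpha$ in \eqref{eq:H} to be replaced by any positive sequence $\alpha_N\to\alpha$. Let
\[
L_{N,n}(\sigma_1,\dots,\sigma_n)=\log\int e^{H_N(\sigma)}d\sigma_{n+1}\cdots d\sigma_N-\log Z_N
\]
be the log-density of the first $n$ spins under the Gibbs measure, a random element of $\X_n$. By symmetry, the log-density of the spins at any $n$ distinct sites has the same law. The next theorem contains both predictions of the cavity method.

\begin{theorem}\label{thm:RS}
For every sequence $\alpha_N\to\alpha$, every $n$, and every bounded $\Phi:\X_n\to\R$ that is Lipschitz for the uniform norm, $\E\Phi(L_{N,n})\to\E\Phi(S_n)$.
\end{theorem}

\subsection{The cavity step}

For a bounded measurable $\Phi:\X_n\to\R$, define the error
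\[
\Delta(\Phi)=\sup_{\alpha_N\to\alpha}\,\limsup_{N\to\infty}\bigl|\E\Phi(L_{N,n})-\E\Phi(S_n)\bigr| .
\]
Also define $\Phi_\br(f)=\E\Phi(T_\br f)$, a bounded measurable function on $\X_{m(\br)}$.

\begin{lemma}\label{lem:cavity}
For $n\ge1$ and bounded measurable $\Phi:\X_n\to\R$,
\[
\Delta(\Phi)\le\sum_\br\P(\bpi=\br)\,\Delta(\Phi_\br).
\]
\end{lemma}

\begin{proof}
Fix $\alpha_N\to\alpha$. Sort the interactions of $H_N$ according to which sites of $[n]$ they contain. By Poisson thinning, the resulting families are independent.
\begin{enumerate}
\item[(i)] The interactions that avoid $[n]$, together with the terms $\psi(\sigma_i)$ for $i>n$, form a Hamiltonian $H'$ of the form \eqref{eq:H} on $N-n$ spins. Its sparsity parameter is $\frac{\alpha_NN}{N-n}\binom{N-n}{p}/\binom Np\to\alpha$. Denote its log-densities by $L'_{N-n,m}$.
\item[(ii)] For each $i\le n$, the number of interactions that meet $[n]$ exactly in $i$ is Poisson with mean $\alpha_NN\binom{N-n}{p-1}/\binom Np\to\alpha p$. So the law of the vector $\bpi_N$ of these numbers tends to that of $\bpi$ in total variation.
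\item[(iii)] The expected number of interactions with two or more sites in $[n]$ is $O(1/N)$.
\end{enumerate}
Fix $\br$, let $m=m(\br)$, and condition on $\bpi_N=\br$. With probability tending to one, there is no interaction of type (iii), and the $m$ indices outside $[n]$ that occur in the interactions of type (ii) are distinct. Condition also on this event and on the index tuples of type (ii), all of which are independent of $H'$.

In each interaction of type (ii), move the site in $[n]$ to the last position. By permutation invariance, this produces independent copies $\theta_e$ of $\theta$, independent of $H'$. Integrating out the spins outside $[n]$ now gives exactly $L_{N,n}=T_\br f$, where $f$ is the log-density under $H'$ of the spins at those $m$ indices. Since $f$ has the law of $L'_{N-n,m}$ and $\Phi$ is bounded,
\[
\E\bigl[\Phi(L_{N,n})\,\big|\,\bpi_N=\br\bigr]=\E\Phi_\br(L'_{N-n,m})+o(1).
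\]
On the other hand, \eqref{eq:product} and $\T(\lambda)=\lambda$ give $\E\Phi(S_n)=\sum_\br\P(\bpi=\br)\,\E\Phi_\br(S_{m(\br)})$. Hence, by (ii),
\[
\bigl|\E\Phi(L_{N,n})-\E\Phi(S_n)\bigr|\le\sum_\br\P(\bpi=\br)\Bigl|\E\bigl[\Phi(L_{N,n})\,\big|\,\bpi_N=\br\bigr]-\E\Phi_\br(S_{m(\br)})\Bigr|+o(1).
\]
Each absolute value on the right is at most $2\|\Phi\|_\infty$ and has upper limit at most $\Delta(\Phi_\br)$. The reverse Fatou lemma completes the proof.
\end{proof}

\subsection{Convergence to the fixed point}

\begin{proof}[Proof of Theorem \ref{thm:RS}]
Let $\cF_n$ be the class of bounded measurable $\Phi:\X_n\to\R$ such that
\[
|\Phi(f)-\Phi(g)|\le\|f-g\|_*\qquad\text{for all }f\in\X_n\text{ and all additive }g\in\X_n .
\]
By \eqref{eq:norms}, every bounded Lipschitz function is a multiple of an element of $\cF_n$. It therefore suffices to show that
\[
c:=\sup\bigl\{\Delta(\Phi)/n:\ n\ge1,\ \Phi\in\cF_n\bigr\}
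\]
is zero.

First, $c$ is finite. Taking $g=0$ gives $|\E\Phi(L_{N,n})-\E\Phi(S_n)|\le\E\|L_{N,n}\|_*+n\,\E\osc X_1$ for $\Phi\in\cF_n$. Each site lies in $\alpha_Np$ interactions on average, so by \eqref{eq:out},
\[
\E\|L_{N,n}\|_*\le\sum_{i\le n}\E\,\delta_i(H_N)\le n\bigl(\osc\psi+\alpha_Np\,\E\osc\theta\bigr).
\]

Next, let $\Phi\in\cF_n$ and $f,g\in\X_{m(\br)}$ with $g$ additive. Since $T_\br g$ is additive, Lemma \ref{lem:contraction} gives
\[
|\Phi_\br(f)-\Phi_\br(g)|\le\E\|T_\br f-T_\br g\|_*\le q\|f-g\|_* .
\]
It follows that $\Delta(\Phi_\br)\le c\,q\,m(\br)$. Indeed, if $q\,m(\br)>0$ then $\Phi_\br/q\in\cF_{m(\br)}$, and otherwise $\Phi_\br$ is constant. By Lemma \ref{lem:cavity},
\[
\Delta(\Phi)\le c\,q\,\E M=\kappa\,c\,n .
\]
Thus $c\le\kappa c$. Since $c<\infty$ and $\kappa<1$, we get $c=0$.
\end{proof}

\section{Free energy of the dilute model}\label{sec:FE}

We return to $\alpha_N=\alpha$ in $H_N$ and prove the second part of Theorem \ref{thm:FE}. It suffices to show that $\E F_N\to\cP(\lambda)$ and $\var F_N\to0$.

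\subsection{Convergence of the mean}

Let $H_N'$ be the Hamiltonian on $N$ spins with $\pi(\alpha(N+1-p))$ interactions. Write $\la\cdot\ra'$ for its Gibbs average and $L'_{N,m}$ for its log-densities. Its sparsity parameter tends to $\alpha$, so Theorem \ref{thm:RS} applies to it. An interaction of $H_{N+1}$ contains the site $N+1$ with probability $p/(N+1)$. By Poisson thinning and permutation invariance,
\begin{align*}
H_{N+1}(\sigma,t)&\overset d=H_N'(\sigma)+\psi(t)+\sum_{k\le\pi(\alpha p)}\theta_k(\sigma_{J_k},t),\\
H_N(\sigma)&\overset d=H_N'(\sigma)+\sum_{k\le\pi(\alpha(p-1))}\theta_k(\sigma_{I_k})
\end{align*}
as random functions. Here the $J_k$ are uniform $(p-1)$-tuples of distinct elements of $[N]$, and the added terms are independent of $H'_N$. Consequently,
\begin{equation}\label{eq:ASS}
\E\log Z_{N+1}-\E\log Z_N=\E\log\bigl\la e^{A(\sigma_{J_1},\sigma_{J_2},\dots)}\bigr\ra'-\E\log\bigl\la e^{B(\sigma_{I_1},\sigma_{I_2},\dots)}\bigr\ra',
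\end{equation}
where
\[
A(\tau)=\log\int e^{\cI(\tau,t)}\nu(dt),\qquad B(\tau)=\sum_{k\le\pi(\alpha(p-1))}\theta_k(\tau^k),
\]
and the blocks $\tau^k$ in $B$ have length $p$.

Let $h$ be either $A$ or $B$, so that $\E\|h\|_\infty<\infty$. Condition on the Poisson variable and the $\theta_k$ that define $h$. Then $h$ is a fixed continuous function of some number $m$ of spins, and $|\log\la e^h\ra'|\le\|h\|_\infty$. The $m$ indices at which $h$ is evaluated are distinct with probability tending to one. Given distinct indices, $\log\la e^h\ra'$ has the law of $\Phi(L'_{N,m})$, where
\[
\Phi(f)=\log\int e^{h(\tau)+f(\tau)}d\tau .
\]
On $\X_m$, this function is bounded by $\|h\|_\infty$ and is $1$-Lipschitz for the uniform norm. Moreover, $\Phi(S_m)=\log\la e^h\ra_X$. By Theorem \ref{thm:RS} and dominated convergence, \eqref{eq:ASS} tends to
\[
\E\log\la e^A\ra_X-\E\log\la e^B\ra_X .
\]
The average $\la e^B\ra_X$ factorizes over $k$, so $\E\log\la e^B\ra_X=\alpha(p-1)\E\log\la e^\theta\ra_X$. The limit is therefore $\cP(\lambda)$. Taking Ces\`aro means gives $\E F_N\to\cP(\lambda)$.

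\subsection{Concentration of the free energy}

The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that a square integrable function $G$ of $N$ independent inputs satisfies $\var G\le\frac12\sum_{i\le N}\E(G-G^{(i)})^2$, where $G^{(i)}$ is obtained by resampling the $i$th input. Generate the interactions of $H_N$ in $N$ independent batches, each of size $\pi(\alpha)$. Resampling one batch changes $\log Z_N$ by at most $V+V'$, where $V$ and $V'$ are copies of the square integrable variable $\sum_{k\le\pi(\alpha)}\|\theta_k\|_\infty$. Hence $\var F_N\le2\E V^2/N$. This completes the proof of Theorem \ref{thm:FE}.\qed

\section{Ground state energy of the dilute model}\label{sec:GSE}

We now assume $\alpha p(p-1)\le1$ and prove Theorem \ref{thm:GSE}. In the definitions of $\X_n$, $T_\br$, $L_{N,n}$ and $\log Z_N$, and throughout Section \ref{sec:FE}, replace the operation $f\mapsto\log\int e^f$ by $f\mapsto\max f$. Then $\T$, $\cP$ and $F_N$ become $\T_\infty$, $\cP_\infty$ and $\gse_N$.

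Both operations are monotone, vanish at $f=0$, commute with adding constants, and can be carried out one variable at a time. These are the only properties of the operation used in \eqref{eq:product}, \eqref{eq:apriori}, Lemma \ref{lem:cavity} and Section \ref{sec:FE}. So we only need to reprove the two statements that relied on Lemma \ref{lem:contraction}: the existence of a unique fixed point, and Theorem \ref{thm:RS}. As in \cite{AB,BCS}, the underlying fact is the extinction of a branching process, which we use through its generating function
\[
\varphi(x)=\E x^{(p-1)\pi(\alpha p)}=e^{\alpha p(x^{p-1}-1)},\qquad x\in[0,1],
\]
with the convention $0^0=1$. For $x<1$ we have $\varphi(x)\ge e^{\alpha p(p-1)(x-1)}\ge e^{x-1}>x$. Hence the sequence $x_0=0$, $x_{j+1}=\varphi(x_j)$ increases to $1$.

\begin{proof}[Proof of Theorem \ref{thm:GSE}, part 1]
The operator $\T_\infty$ is defined on all Borel probability measures on $\X$, and these form a complete space for the total variation distance $d$. If $d(\lambda,\lambda')\le1-x$, then samples from $\lambda$ and $\lambda'$ can be coupled to agree with probability at least $x$. Coupling all $(p-1)\pi(\alpha p)$ inputs independently in this way gives
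\[
d(\T_\infty(\lambda),\T_\infty(\lambda'))\le1-\varphi(x).
\]
So $\T_\infty$ is continuous, and $d(\T_\infty^j(\lambda),\T_\infty^j(\lambda'))\le1-x_j\to0$ for all $\lambda,\lambda'$. This gives uniqueness. Taking for $\lambda'$ the iterates of $\lambda$ shows that $(\T_\infty^j(\lambda))_{j\geq 0}$ is a Cauchy sequence. Its limit is a fixed point, and it lies in $\Pr_1(\X)$ by \eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GSE}, part 2]
We claim that $\Delta(\Phi)\le1-x_j^n$ for all $j,n\ge0$ and all measurable $\Phi:\X_n\to[0,1]$. This is clear if $j=0$ or $n=0$. If it holds for $j$, then Lemma \ref{lem:cavity} gives, for $n\geq1$,
\[
\Delta(\Phi)\le\E\bigl(1-x_j^M\bigr)=1-\varphi(x_j)^n=1-x_{j+1}^n ,
\]
which proves the claim by induction. Letting $j\to\infty$ and rescaling, we find that $\Delta(\Phi)=0$ for every bounded measurable $\Phi$. In particular, Theorem \ref{thm:RS} holds at zero temperature. Section \ref{sec:FE} then gives $\E\,\gse_N\to\cP_\infty(\lambda_\infty)$ and $\var\gse_N\to0$.
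\end{proof}

\end{document}
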